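\documentclass[a4paper,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand*{\ol}{\overline}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\Law}{\operatorname{Law}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}

\title{A short proof of the Wasserstein rates for random bit approximations of general diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ankirchner, Kruse and Urusov showed that random bit Markov chains approximate one-dimensional continuous strong Markov processes in every Wasserstein distance, with rate $1/4$ at fixed times and with every smaller rate for paths, provided the speed measure dominates a multiple of the Cauchy distribution. We give a short and elementary proof of their theorems in full generality, including perturbed schemes and absorbing boundaries. The proof bounds the movement of the diffusion by that of the embedded chain. It needs no time change, no local time, no stochastic calculus and no continuity criterion, and both rates follow from one estimate.
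\end{abstract}

\section*{Introduction}

In this article we give a new proof of the convergence rates established in \cite{AKU21} for Markov chain approximations of \emph{general diffusions}, that is, of regular continuous strong Markov processes on an interval.

To describe the problem, take a general diffusion $Y$ on $\R$ in natural scale, with speed measure $m$. The approximation $X^h$ with time step $h$ moves from $x$ to $x\pm a_h(x)$ according to a fair coin. The step size $a_h(x)$ is chosen so that $Y$, started in $x$, needs an expected time $h+\mathcal O(h^{1+\lambda})$ to reach one of these two points. Suppose that $m$ dominates a multiple of $dx/(1+x^2)$. The main results of \cite{AKU21} then say that $X^h$ converges to $Y$ in all Wasserstein distances, with rate $\min\{\frac14,\frac\lambda2\}$ at a fixed time and with every smaller rate on the path space.

Both proofs, the original one and ours, realize the chain as $(Y_{\tau_k})_{k\in\N_0}$ for successive exit times $\tau_k\approx kh$. The task is to convert the temporal error $\tau_k-kh$ into a spatial one. In \cite{AKU21} this is done through the regularity of the diffusion. The process $Y$ is written as a time-changed Brownian motion, the time change is estimated by means of local times, and moments of $Y$ are bounded up to deterministic and up to random horizons. The path rate takes a further argument with the Kolmogorov--Chentsov theorem. The proof also relies on a comparison inequality for $a_h$ at different points and on the $L^p$ estimates for the times $\tau_k$ from \cite{AKU20}.

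We use the regularity of the chain instead. By the definition of an exit time,
\begin{equation}\label{eq:intro}
|Y_t-Y_{\tau_k}|\le|Y_{\tau_{k+1}}-Y_{\tau_k}|\quad\text{for }t\in[\tau_k,\tau_{k+1}].
\end{equation}
Hence, between any two embedding times, the oscillation of $Y$ is controlled by that of a discrete martingale. Group the steps into blocks of nominal duration $\delta\approx h^{\min\{1/2,\lambda\}}$, the size of the temporal error. Over one block the chain, and therefore $Y$, oscillates by an amount of order $\sqrt\delta$. The probability that the embedding runs $j$ blocks early or late is of order at most $e^{-j}$. Summing a geometric series gives an error of order $\sqrt\delta$, uniformly over any one block. This is the rate at fixed times, and a union bound over the blocks gives the rate for paths. Apart from continuity and the strong Markov property, all we use about $Y$ are the two exit formulas that define scale and speed. Even the finiteness of the moments of $Y$ is a consequence of the argument.

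\bigskip
Several ingredients are taken from earlier work. Embedding by stopping times goes back to Skorokhod \cite{Sk}. The embedding we use, with its delay at absorbing boundaries, is the one in Section~3 of \cite{AKU20}. The bound on $a_h$ in Lemma~\ref{lem:step} is Proposition~2.3 of \cite{AKU21}, here obtained without the comparison inequality, and Lemma~\ref{lem:chain} is the standard argument also used for Theorem~3.2 there. The exponential moments of exit times come from the classical method of Kac and Khas'minskii (see \cite{FP} and \cite{Kh}, and Section~4 of \cite{AKU20} for moments of exit times in the present setting). All of these ingredients are proved below.

For Brownian motion, Walsh \cite{Wa} analyzes weak errors by comparing the process at a fixed time with the embedded walk at a nearby random index (see also \cite{Lu}). Our use of~\eqref{eq:intro} is in the same spirit. Blocks and exponential bounds are also familiar from the Skorokhod embedding of the simple random walk, see, e.g., Section~5 of \cite{Be}. The rate $1/4$ for the marginals of a class of irregular SDEs first appeared in \cite{AKU16}. The later articles \cite{ALV} and \cite{An} obtain Wasserstein rates for a different, grid-valued scheme. Like \cite{AKU21}, they combine estimates for embedding times with separate regularity estimates for the diffusion.

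\bigskip
Section~\ref{sec:setting} contains the setting and the statements. In Section~\ref{sec:chain} we bound the increments of the chains, and in Section~\ref{sec:embedding} the temporal error of their embedding. Section~\ref{sec:rates} combines the two bounds and proves the theorems.

\section{Setting and main results}\label{sec:setting}

Let $Y$, with laws $(P_y)_{y\in I}$, be a general diffusion in the sense of Section~VII.3 of \cite{RY}. Its state space is an interval $I$ with interior $I^\circ=(l,r)$, where $-\infty\le l<r\le\infty$. As in \cite{AKU21}, $Y$ is in natural scale, and the accessible boundary points, which are those belonging to $I$, are absorbing. We work with the canonical version of $Y$, with filtration $(\cF_t)$ and shifts $(\theta_t)$. Let $m$ be the speed measure, and put
$$
G(x,a)=\frac12\int_{I^\circ}(a-|u-x|)^+\,m(du).
$$
Write $H_b$ for the hitting time of $b$ and $H_{b,c}=H_b\wedge H_c$. For $b<x<c$ in $I$ the time $H_{b,c}$ is $P_x$-a.s.\ finite. For such $b,x,c$, and for $a>0$ with $x\pm a\in I$, we have
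\begin{equation}\label{eq:exit}
P_x[H_c<H_b]=\frac{x-b}{c-b},\qquad E_x[H_{x-a,x+a}]=G(x,a).
\end{equation}
These are the defining properties of natural scale and speed measure (Section~VII.3 of \cite{RY}).

Fix $\ol h\in(0,1)$. For $h\in(0,\ol h)$ let $a_h\colon I\to[0,\infty)$ be a \emph{scale factor}, i.e., a Borel function with $x\pm a_h(x)\in I$ for all $x\in I$. In particular, $a_h$ vanishes on $I\setminus I^\circ$. Given $y\in I^\circ$ and independent fair signs $\xi_1,\xi_2,\dots$ under a measure $P$, set
$$
X^{h,y}_0=y,\qquad X^{h,y}_{(k+1)h}=X^{h,y}_{kh}+a_h(X^{h,y}_{kh})\,\xi_{k+1},\quad k\in\N_0,
$$
and interpolate linearly between the times $kh$.

Close to an absorbing boundary there may be no room for a step of expected duration $h$, and such points are exempt from the assumption on the scheme. For finite $l$, respectively finite $r$, define
\begin{align*}
l_h&=l+\inf\{a\in(0,\infty):a\le\tfrac{r-l}2,\ G(l+a,a)\ge h\},\\
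r_h&=r-\inf\{a\in(0,\infty):a\le\tfrac{r-l}2,\ G(r-a,a)\ge h\},
\end{align*}
with $\inf\emptyset=\frac{r-l}2$. For infinite endpoints let $l_h=l$ and $r_h=r$. Put
$$
I_h=(l_h,r_h)\cup\{x\in I^\circ:x\pm a_h(x)\in I^\circ\}
$$
and, with $\sup\emptyset=0$,
$$
g_h(x)=G(x,a_h(x)),\qquad \eta_h=\sup_{x\in I_h}\left|\frac{g_h(x)}h-1\right|.
$$
In this notation the two assumptions of \cite{AKU21} read as follows.

\medskip
\textbf{Condition~(C)} For some $k_1\in(0,\infty)$ and $k_2\in\{0,1\}$ we have $m(dx)\ge\frac2{k_1(1+k_2x^2)}\,dx$ on $I^\circ$.

\medskip
\textbf{Condition~(A$\lambda$)} For some $\lambda\in(0,\infty)$ and $K\in[0,\infty)$ we have $\eta_h\le Kh^\lambda$ for all $h\in(0,\ol h)$.

\medskip
We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_C$ for the sup norm on $[0,T]$. The Wasserstein distance $\cW_p(\mu,\nu)$ is the infimum, over all couplings $(U,V)$ of $\mu$ and $\nu$, of $\|U-V\|_p$ for laws on $\R$ and of $\big\|\|U-V\|_C\big\|_p$ for laws on $C([0,T],I)$. The main results are Theorems~1.4 and~1.6 of \cite{AKU21}, which we now state.

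\begin{theo}\label{thm:marginal}
Assume Conditions (C) and~(A$\lambda$), and let $p\in[1,\infty)$, $T\in(0,\infty)$. There is $C<\infty$ such that, for all $y\in I^\circ$, $h\in(0,\ol h)$ and $s\in\{h\lfloor T/h\rfloor,T\}$, the variables $X^{h,y}_s$ and $Y_T$ have finite $p$-th moments and
$$
\cW_p\big(\Law_P(X^{h,y}_s),\Law_{P_y}(Y_T)\big)\le C(1+k_2|y|)\,h^{\min\{\frac14,\frac\lambda2\}}.
$$
\end{theo}

\begin{theo}\label{thm:path}
Assume Conditions (C) and~(A$\lambda$), and let $p\in[1,\infty)$, $T\in(0,\infty)$, $\eps\in(0,\min\{\frac14,\frac\lambda2\})$. There is $C<\infty$ such that, for all $y\in I^\circ$ and $h\in(0,\ol h)$, the variables $\|X^{h,y}\|_C$ and $\|Y\|_C$ have finite $p$-th moments and, on $C([0,T],I)$,
$$
\cW_p\big(\Law_P(X^{h,y}),\Law_{P_y}(Y)\big)\le C(1+k_2|y|)\,h^{\min\{\frac14,\frac\lambda2\}-\eps}.
$$
\end{theo}

The same proof yields the two accompanying results, Theorems~1.7 and~1.9 of \cite{AKU21}. For the second one we do not need the functional limit theorem of \cite{AKU20}.

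\begin{theo}\label{thm:further}
Assume Condition~(C), and let $T\in(0,\infty)$ and $F\colon C([0,T],I)\to\R$.

(i) Suppose that Condition~(A$\lambda$) holds and that, for some $L,\alpha\in[0,\infty)$ and all paths $x_1,x_2$,
$$
|F(x_1)-F(x_2)|\le L\{1+(\|x_1\|_C\vee\|x_2\|_C)^\alpha\}\|x_1-x_2\|_C.
$$
For $\eps\in(0,\min\{\frac14,\frac\lambda2\})$ there is $C<\infty$, depending on $F$ only through $\alpha$, such that for all $y\in I^\circ$ and $h\in(0,\ol h)$
$$
\big|E[F(X^{h,y})]-E_y[F(Y)]\big|\le LC(1+|y|^\alpha)(1+k_2|y|)\,h^{\min\{\frac14,\frac\lambda2\}-\eps}.
$$

(ii) Suppose only that $\eta_h\to0$ as $h\to0$, and let $y\in I^\circ$, $p\in[1,\infty)$. Then the laws of $X^{h,y}$ and $Y$ on $C([0,T],I)$ have finite $p$-th moments, and their $\cW_p$-distance tends to $0$. Moreover, $E[F(X^{h,y})]\to E_y[F(Y)]$ if $F$ is continuous and of polynomial growth.
\end{theo}

From now on we assume Condition~(C) and
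\begin{equation}\label{eq:standing}
\eta_h\le K\text{ for all }h\in(0,\ol h),\qquad\lim_{h\to0}\eta_h=0,
\end{equation}
which is weaker than Condition~(A$\lambda$). We abbreviate $w(x)=1+k_2|x|$. Constants $C,C_1$ may change from one statement to the next. They depend only on $k_1$, $K$ and the parameters $p,T,\eps,\alpha$, and never on $h$ or $y$.

\section{Condition~(C) controls the chains}\label{sec:chain}

Condition~(C) enters the proof only through the following bound on a single step.

\begin{lemma}\label{lem:step}
We have $g_h\le h$ on $I\setminus I_h$, and hence $g_h\le(1+K)h$ on $I$. Moreover, $a_h(x)\le Cw(x)\sqrt h$ for all $x\in I$.
\end{lemma}

\begin{proof}
At boundary points $a_h=g_h=0$. Let $x\in I^\circ\setminus I_h$. Then $x\le l_h$ or $x\ge r_h$, and by symmetry we assume the former. Thus $l$ is finite and $G(l+a,a)<h$ for $0<a<x-l$. Fatou's lemma gives $G(x,x-l)\le h$. As $a_h(x)\le x-l$, we get $g_h(x)\le h$.

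Now let $x\in I^\circ$, $a=a_h(x)$ and $b=a\wedge w(x)$. For $|u-x|\le b$ we have $1+k_2u^2\le w(u)^2\le4w(x)^2$. By Condition~(C),
$$
(1+K)h\ge g_h(x)\ge\int_{x-b}^{x+b}\frac{a-|u-x|}{4k_1w(x)^2}\,du\ge\frac{ab}{4k_1w(x)^2}.
$$
So $q=a/w(x)$ satisfies $q^2\wedge q\le4k_1(1+K)h$. Since $h<1$, it follows that $q\le C\sqrt h$.
\end{proof}

To pass from one step to many, we use the inequalities of Doob and Burkholder (Theorems~2.2 and~2.10 in \cite{HH}), followed by Minkowski's inequality. For $p\in[2,\infty)$ they provide a constant $B_p$ such that every martingale $(M_k)$ satisfies, for $i<j$,
\begin{equation}\label{eq:burk}
\Big\|\max_{i\le k\le j}|M_k-M_i|\Big\|_p^2
\le B_p\Big\|\sum_{k=i}^{j-1}(M_{k+1}-M_k)^2\Big\|_{p/2}
\le B_p\sum_{k=i}^{j-1}\|M_{k+1}-M_k\|_p^2.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $p\in[2,\infty)$. For all integers $0\le i<j$ we have
$$
\Big\|\max_{i\le k\le j}|X^{h,y}_{kh}-X^{h,y}_{ih}|\Big\|_p\le Cw(y)\,e^{Cjh}\sqrt{(j-i)h}.
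$$
\end{lemma}

\begin{proof}
Each $X^{h,y}_{kh}$ takes finitely many values, so the chain is a martingale and $v_k=\|w(X^{h,y}_{kh})\|_p^2$ is finite. By~\eqref{eq:burk} and Lemma~\ref{lem:step},
\begin{equation}\label{eq:chain}
\Big\|\max_{i\le k\le j}|X^{h,y}_{kh}-X^{h,y}_{ih}|\Big\|_p^2\le C_1h\sum_{k=i}^{j-1}v_k.
\end{equation}
Since $w(x)\le w(y)+|x-y|$, the case $i=0$ gives $v_j\le2w(y)^2+2C_1h\sum_{k<j}v_k$. By induction, $v_j\le2w(y)^2(1+2C_1h)^j\le2w(y)^2e^{2C_1jh}$. Inserting this into~\eqref{eq:chain} proves the claim.
\end{proof}

\section{Embedding the chains and the temporal error}\label{sec:embedding}

Fix $h$ and let $H=\inf\{t\ge0:|Y_t-Y_0|=a_h(Y_0)\}$. By~\eqref{eq:exit}, under $P_x$ the time $H$ has mean $g_h(x)$, and $Y_H$ has the law of $x+a_h(x)\xi_1$. For $x\in I\setminus I_h$ the mean may be too small. Following \cite{AKU20}, we make up for this by waiting after absorption. For such $x$ at least one of the points $x\pm a_h(x)$ is a boundary point, so $\pi(x)=P_x[Y_H\notin I^\circ]\ge\frac12$. Define
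$$
\rho=\begin{cases}
H+\dfrac{h-g_h(Y_0)}{\pi(Y_0)}&\text{if }Y_0\notin I_h\text{ and }Y_H\notin I^\circ,\\[2mm]
H&\text{otherwise.}
\end{cases}
$$
Then $E_x[\rho]$ equals $g_h(x)$ on $I_h$ and $h$ on $I\setminus I_h$. With Lemma~\ref{lem:step} we obtain
\begin{equation}\label{eq:rho}
H\le\rho\le H+2h\qquad\text{and}\qquad|E_x[\rho]-h|\le\eta_hh\quad\text{for all }x\in I.
\end{equation}
As $\rho\ge H$ is $\cF_H$-measurable, it is a stopping time. As the boundary is absorbing, $Y$ is constant on $[H,\rho]$.

Let $\tau_0=0$ and $\tau_{k+1}=\tau_k+\rho\circ\theta_{\tau_k}$. Define the process $Y^h$ by $Y^h_{kh}=Y_{\tau_k}$ and linear interpolation. The strong Markov property gives
\begin{equation}\label{eq:law}
\Law_{P_y}(Y^h)=\Law_P(X^{h,y}),
\end{equation}
and by construction, almost surely,
\begin{equation}\label{eq:trap}
|Y_t-Y_{\tau_k}|\le a_h(Y_{\tau_k})=|Y_{\tau_{k+1}}-Y_{\tau_k}|\quad\text{for }t\in[\tau_k,\tau_{k+1}].
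\end{equation}

Let $\delta=\delta_h$ be the smallest integer multiple of $h$ that is at least $\sqrt h\vee\eta_h$. Thus
\begin{equation}\label{eq:delta}
h\le\delta^2,\qquad\eta_h\le\delta,\qquad\delta\le2(\sqrt h\vee\eta_h).
\end{equation}
The next lemma shows that the temporal error has exponential tails on the scale $\delta$.

\begin{lemma}\label{lem:clock}
Let $\kappa=2K+4$ and suppose that $\delta\le\frac1{2\kappa}$. Then, for both signs and all $k\in\N_0$,
$$
E_y\big[e^{\pm(\tau_k-kh)/\delta}\big]\le e^{3\kappa^2kh}.
$$
\end{lemma}

\begin{proof}
Fix $x\in I$ and put $a=a_h(x)$, $\mu=2(1+K)h$. We first show that $E_x[H^j]\le j!\,\mu^j$ for $j\in\N$. This is trivial if $a=0$. Otherwise let $S=H_{x-a,x+a}$, which equals $H$ under $P_x$, and let $|z-x|<a$. By~\eqref{eq:exit}, $P_x[H_z<S]=a/(a+|z-x|)\ge\frac12$. The strong Markov property at $H_z$ and Lemma~\ref{lem:step} therefore yield $E_z[S]\le2E_x[S]\le\mu$. Using $S^j=j\int_0^S(S-t)^{j-1}\,dt$, the Markov property and induction on $j$, we get for all such $z$
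$$
E_z[S^j]=j\,E_z\Big[\int_0^SE_{Y_t}[S^{j-1}]\,dt\Big]\le j!\,\mu^j,
$$
as claimed.

By~\eqref{eq:rho} and Minkowski's inequality, $E_x[\rho^j]\le j!\,(\mu+2h)^j=j!\,(\kappa h)^j$. Since $\kappa h/\delta\le\kappa\delta\le\frac12$, we can expand the exponential, and \eqref{eq:rho} and~\eqref{eq:delta} give
$$
E_x\big[e^{\pm\rho/\delta}\big]
\le1\pm\frac{E_x[\rho]}\delta+\sum_{j\ge2}\Big(\frac{\kappa h}\delta\Big)^j
\le1\pm\frac h\delta+h+2\kappa^2h
\le e^{\pm h/\delta+3\kappa^2h}.
$$
This holds for all $x\in I$, so the strong Markov property at $\tau_{k-1},\dots,\tau_1$ finishes the proof.
\end{proof}

\section{Rates for time marginals and on the path space}\label{sec:rates}

We estimate the error on the $k$-th block,
$$
D_k=\sup\big\{|Y^h_s-Y_t|:s,t\in[k\delta,(k+1)\delta]\big\},\qquad k\in\N_0.
$$
All norms in this section are taken under $P_y$.

\begin{propo}\label{prop:block}
Let $p\in[1,\infty)$ and $T\in(0,\infty)$. There are $\delta_0\in(0,1)$ and $C<\infty$, independent of $h$ and $y$, such that
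$$
\|D_k\|_p\le Cw(y)\sqrt\delta\qquad\text{whenever }\delta\le\delta_0\text{ and }k\delta\le T.
$$
\end{propo}

\begin{proof}
Suppose that $\delta\le\frac1{4\kappa^2}$. For $i\in\N_0$ let $\sigma_i=\tau_{i\delta/h}$ be the embedding time that corresponds to $i\delta$, and let
$$
O_i=\sup\big\{|Y_s-Y_t|:s,t\in[\sigma_i,\sigma_{i+1}]\big\}.
$$
Let $R_i$ be the maximum of $|Y_{\tau_j}-Y_{\sigma_i}|$ over $i\delta\le jh\le(i+1)\delta$. By~\eqref{eq:trap}, $|Y_t-Y_{\sigma_i}|\le3R_i$ on $[\sigma_i,\sigma_{i+1}]$, so $O_i\le6R_i$. Hence \eqref{eq:law} and Lemma~\ref{lem:chain} show that
\begin{equation}\label{eq:osc}
\|O_i\|_{2p}\le Cw(y)\,e^{C(i+1)\delta}\sqrt\delta.
\end{equation}
Next, put $A_k=\Omega$ and
$$
A_i=\{\sigma_i\le(k+1)\delta\}\ \text{ for }i>k,\qquad
A_i=\{\sigma_{i+1}\ge k\delta\}\ \text{ for }i<k.
$$
On these events we have $i\delta-\sigma_i\ge(i-k-1)\delta$ and $\sigma_{i+1}-(i+1)\delta\ge(k-i-1)\delta$, respectively. By Lemma~\ref{lem:clock} and Markov's inequality,
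\begin{equation}\label{eq:prob}
P_y[A_i]\le\exp\big(3\kappa^2(i+1)\delta+1-|i-k|\big),\qquad i\in\N_0.
\end{equation}
In particular, $P_y[A_i]\to0$ as $i\to\infty$, so almost surely some $\sigma_i$ exceeds $(k+1)\delta$.

Now let $s,t\in[k\delta,(k+1)\delta]$ and choose $j$ with $t\in[\sigma_j,\sigma_{j+1}]$. The value $Y^h_s$ is a convex combination of values of $Y$ on $[\sigma_k,\sigma_{k+1}]$. Hence $|Y^h_s-Y_t|$ is at most the sum of the $O_i$ over $j\wedge k\le i\le j\vee k$. For each of these $i$ the event $A_i$ occurs, because $\sigma_i\le t$ if $k<i\le j$ and $\sigma_{i+1}\ge t$ if $j\le i<k$. We conclude that
$$
D_k\le\sum_{i=0}^\infty O_i1_{A_i}.
$$
The Cauchy--Schwarz inequality, \eqref{eq:osc} and~\eqref{eq:prob} now give
$$
\|D_k\|_p\le\sum_{i=0}^\infty\|O_i\|_{2p}\,P_y[A_i]^{\frac1{2p}}
\le C_1w(y)\sqrt\delta\,\sum_{i=0}^\infty\exp\Big(C_1(i+1)\delta-\frac{|i-k|}{2p}\Big).
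$$
Take $\delta_0=\min\{\frac1{4\kappa^2},\frac1{4pC_1}\}$. Since $(i+1)\delta\le T+1+|i-k|\delta$, for $\delta\le\delta_0$ the last sum is at most $e^{C_1(T+1)}\sum_{n\in\mathbb Z}e^{-|n|/(4p)}<\infty$.
\end{proof}

It remains to collect the blocks and to remove the restriction $\delta\le\delta_0$.

\begin{theo}\label{thm:coupling}
Assume Condition~(C) and~\eqref{eq:standing}. Let $p\in[1,\infty)$, $T\in(0,\infty)$ and $\eps\in(0,\frac12)$. There is $C<\infty$ such that, for all $y\in I^\circ$, $h\in(0,\ol h)$ and $s\in\{h\lfloor T/h\rfloor,T\}$,
\begin{align}
\|Y^h_s-Y_T\|_p&\le Cw(y)\,\delta^{\frac12},\label{eq:marg}\\
\big\|\|Y^h-Y\|_C\big\|_p&\le Cw(y)\,\delta^{\frac12-\eps},\label{eq:path}\\
\big\|\|Y^h-y\|_C\big\|_p+\big\|\|Y-y\|_C\big\|_p&\le Cw(y).\label{eq:mom}
\end{align}
\end{theo}

\begin{proof}
By increasing $p$ we may assume that $p\ge1/\eps$. Take $\delta_0$ from Proposition~\ref{prop:block}, and first let $\delta\le\delta_0$. As $\delta$ is a multiple of $h$, both $s$ and $T$ lie in the block with index $\lfloor T/\delta\rfloor$. This gives~\eqref{eq:marg}. Inequality~\eqref{eq:path} follows from
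$$
E_y\big[\|Y^h-Y\|_C^p\big]\le\sum_{k=0}^{\lfloor T/\delta\rfloor}E_y[D_k^p]\le\frac{T+1}\delta\big(Cw(y)\sqrt\delta\big)^p.
$$

The bound for $Y^h$ in~\eqref{eq:mom} holds for every $h$, by Lemma~\ref{lem:chain} with $i=0$ and $j=\lceil T/h\rceil$. By \eqref{eq:standing} and~\eqref{eq:delta} there is $h_0$ with $\delta_{h_0}\le\delta_0$. The bound for $Y$ follows from the one for $Y^{h_0}$ and from~\eqref{eq:path} at $h_0$.

Finally, \eqref{eq:mom} bounds the left-hand sides of \eqref{eq:marg} and~\eqref{eq:path} by $Cw(y)$ for every $h$. This covers the case $\delta>\delta_0$ once $C$ is replaced by $C/\sqrt{\delta_0}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:marginal} and~\ref{thm:path}]
By~\eqref{eq:law}, the pair $(Y^h,Y)$ is a coupling of the laws of $X^{h,y}$ and $Y$. The moments are finite by~\eqref{eq:mom}. Condition~(A$\lambda$) and~\eqref{eq:delta} give $\delta\le2(1\vee K)h^\beta$ with $\beta=\min\{\frac12,\lambda\}$. So \eqref{eq:marg} yields Theorem~\ref{thm:marginal}. Since $h^{\beta(1/2-\eps)}\le h^{\beta/2-\eps}$, Inequality~\eqref{eq:path} yields Theorem~\ref{thm:path}.
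\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:further}]
(i) By~\eqref{eq:law} and the Cauchy--Schwarz inequality, the error is at most
$$
L\,\big\|1+(\|Y^h\|_C\vee\|Y\|_C)^\alpha\big\|_2\,\big\|\|Y^h-Y\|_C\big\|_2.
$$
The first norm is at most $C(1+|y|^\alpha)$, by~\eqref{eq:mom} with $p=1\vee2\alpha$. The second one was bounded in the previous proof.

(ii) For every $h$ the law of $X^{h,y}$ on $C([0,T],I)$ has finite support, and hence finite moments. For the other claims we may decrease $\ol h$ so that \eqref{eq:standing} holds with $K=1$. Then $\|Y\|_C$ has finite moments by~\eqref{eq:mom}, and $\|Y^h-Y\|_C\to0$ in $L^p$ by~\eqref{eq:path}, which gives the convergence in $\cW_p$. If $F$ is continuous and of polynomial growth, then $F(Y^h)\to F(Y)$ in probability, and the variables $F(Y^h)$ are bounded in $L^2$ by~\eqref{eq:mom}. Hence the expectations converge.
\end{proof}

\begin{thebibliography}{10}

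\bibitem{An}
A.~Anagnostakis.
\newblock General diffusions on metric graphs as limits of space-time {M}arkov chains.
\newblock {\em Preprint, arXiv:2507.23724}, 2025.

\bibitem{ALV}
A.~Anagnostakis, A.~Lejay, and D.~Villemonais.
\newblock General diffusion processes as limit of time-space {M}arkov chains.
\newblock {\em Ann. Appl. Probab.}, 33(5):3620--3651, 2023.

\bibitem{AKU16}
S.~Ankirchner, T.~Kruse, and M.~Urusov.
\newblock Numerical approximation of irregular {SDE}s via {S}korokhod embeddings.
\newblock {\em J. Math. Anal. Appl.}, 440(2):692--715, 2016.

\bibitem{AKU20}
S.~Ankirchner, T.~Kruse, and M.~Urusov.
\newblock A functional limit theorem for coin tossing {M}arkov chains.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2996--3019, 2020.

\bibitem{AKU21}
S.~Ankirchner, T.~Kruse, and M.~Urusov.
\newblock Wasserstein convergence rates for random bit approximations of continuous {M}arkov processes.
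\newblock {\em J. Math. Anal. Appl.}, 493(2):124543, 2021. arXiv:1903.07880.

\bibitem{Be}
C.~Bene\v{s}.
\newblock Some estimates for planar random walk and {B}rownian motion.
\newblock {\em Preprint, arXiv:math/0611127}, 2006.

\bibitem{FP}
P.~J. Fitzsimmons and J.~Pitman.
\newblock Kac's moment formula and the {F}eynman--{K}ac formula for additive functionals of a {M}arkov process.
\newblock {\em Stochastic Process. Appl.}, 79(1):117--134, 1999.

\bibitem{HH}
P.~Hall and C.~C. Heyde.
\newblock {\em Martingale limit theory and its application}.
\newblock Academic Press, New York, 1980.

\bibitem{Kh}
R.~Z. Khas'minskii.
\newblock On positive solutions of the equation $\mathfrak{A}u+Vu=0$.
\newblock {\em Theory Probab. Appl.}, 4:309--318, 1959.

\bibitem{Lu}
A.~Luoto.
\newblock Time-dependent weak rate of convergence for functions of generalized bounded variation.
\newblock {\em Preprint, arXiv:1609.05768}, 2016.

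\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and {B}rownian motion}.
\newblock Springer-Verlag, Berlin, third edition, 1999.

\bibitem{Sk}
A.~V. Skorokhod.
\newblock {\em Studies in the theory of random processes}.
\newblock Addison-Wesley, Reading, Mass., 1965.

\bibitem{Wa}
J.~B. Walsh.
\newblock The rate of convergence of the binomial tree scheme.
\newblock {\em Finance Stoch.}, 7(3):337--361, 2003.

\end{thebibliography}

\end{document}
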